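\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bC}{\mathbf{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Martingales of maximal rank and the generic existence of complete and incomplete Radner equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
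\maketitle

\begin{abstract}
Let $X$ be a uniformly elliptic diffusion in $\R^d$, and let a random vector $\psi$ and a density $d\Q/d\PP$ be functions of $X_1$. We prove that, for a generic covariance coefficient of $X$, the martingale $S_t=\E^{\Q}[\psi|\cF_t]$ has the representation property if and only if the covariance matrix of $\psi$ has rank at least $d$. Neither analyticity nor a condition on the Jacobian of the payoffs is needed. The underlying rank theorem holds for all drifts of Sobolev class at once, so it also applies when $\Q$ is determined by a nonlinear equation. We deduce a continuous-time analogue of the Duffie--Shafer theorem: a Markovian economy with exponential agents and any number of stocks generically has a Radner equilibrium. The market may be incomplete, its span is endogenous, and the data need not be small. Genericity may refer either to the covariance coefficient or to the dividend rates, and the generic set does not depend on the agents.
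\end{abstract}

\begin{description}
\item[AMS 2020 subject classifications:] Primary 60G44, 91B50, 91G15; secondary 35B60, 35K40.
\item[Key words:] martingale representation, endogenous completeness, incomplete markets, Radner equilibrium, genericity, unique continuation, quadratic parabolic systems.
\end{description}

\section{Introduction}

Consider a filtration $(\cF_t)_{t\in[0,1]}$ generated by a $d$-dimensional Brownian motion under $\PP$, and $J$ stocks with total dividends $\psi=(\psi^j)$. Given a pricing measure $\Q\sim\PP$, the prices are
\begin{equation}\label{eq:S}
S_t=\E^{\Q}[\psi|\cF_t],\quad t\in[0,1].
\end{equation}
The risks that can be traded at time $t$ are spanned by the rows of the $J\times d$ volatility matrix of $S$. This matrix is not a primitive of the model, and two problems of financial economics turn on its rank.

The first is \emph{endogenous completeness}. If the rank equals $d$, then every local martingale under $\Q$ is a stochastic integral with respect to $S$, and an Arrow--Debreu equilibrium can be implemented by trading \cite{DH}. Sufficient conditions are due to Anderson and Raimondo \cite{AR}, Hugonnier, Malamud and Trubowitz \cite{HMT}, Riedel and Herzberg \cite{RH}, and Kramkov and Predoiu \cite{KP}; see also \cite{K15}. In these papers a nondegeneracy condition on the dividends is propagated by analyticity in time, and \cite{KP} shows by example that $\bC^\infty$ coefficients do not suffice. Kramkov and Pulido \cite{KPu} prove in a general filtration that the measures $\Q$ which make \eqref{eq:S} complete form an empty or a dense set. This gives no information about the particular measure selected by an equilibrium.

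The same question arises for options, whose payoffs usually have a singular Jacobian. For $d=2$ and analytic pricing functions, Davis and Ob\l\'oj \cite{DO} show that any non-affine European option completes a stochastic volatility model, and they ask for an analogue in higher dimensions. Schwarz \cite{Sch} gives conditions on the primitives, for $d=2$ and under time analyticity.

The second problem is the \emph{existence of equilibrium when $J<d$}. The span of the market is discontinuous where the rank drops, and so is the agents' demand. With finitely many states, Hart \cite{Hart} showed that this can destroy equilibrium, and Duffie and Shafer \cite{DS} proved that an equilibrium exists generically. In continuous time, existence is known in explicitly solvable models \cite{CLM}, when the span is prescribed in advance \cite{KXZ,XZ}, and when only an annuity is traded \cite{WZ}. The closest result to ours is that of Escauriaza, Schwarz and Xing \cite{ESX}, who treat exponential agents and \emph{one} stock with endogenous volatility. For one stock the rank drops when a gradient vanishes. That gradient solves a linear parabolic system, to which unique continuation applies. For several stocks one has to control minors, and the example in \cite{KP} shows that these may vanish on a whole time interval without vanishing later. Time analyticity is not available either, since $\Q$ now comes from a nonlinear system with a discontinuous nonlinearity.

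We treat both problems with one rank theorem, and obtain the following.
\begin{enumerate}
\item For a generic covariance coefficient of the state process, \emph{any} $d$ European payoffs that are linearly independent modulo constants complete the market (Theorems~\ref{th:1} and~\ref{th:2}). This condition is also necessary. It answers the question of \cite{DO} for generic models, and it shows that the example in \cite{KP} is exceptional among $\bC^\infty$ coefficients.
\item For exponential agents and arbitrary $J$ and $d$, a Radner equilibrium exists if the covariance coefficient is generic. It also exists if this coefficient is smooth, for instance constant, and the dividend rates are generic (Theorem~\ref{th:3}). Endowments and terminal dividends are arbitrary bounded Borel functions of the state.
\end{enumerate}

The idea is to differentiate the pricing equation and, on the set where the rank drops, to contract the result with a left and a right null vector of the Jacobian. The drift disappears from the resulting identity, and with it the unknown measure $\Q$. What remains is a linear relation, with H\"older continuous coefficients, among the first derivatives of the covariance coefficient and of the dividend rates. Generic functions satisfy only the trivial relation of this kind. For dividend rates this is already a contradiction. For the covariance coefficient it forces a portfolio of stocks to have zero Hessian on a set of positive measure, and we show that such a portfolio is riskless.

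The argument has two precursors in dimension two. The proof in \cite{DO} uses the dependence of the volatility on the second factor to force an option price to be affine, and \cite{Sch} derives an equation for the Jacobian determinant. From \cite{ESX} we take the description of equilibria by a quadratic system, and the plan of regularizing this system and then invoking unique continuation and backward uniqueness.

\section{Main results}

The symbols $\nabla$, $\nabla^2$ and $\partial_k$ refer to the variable $x\in\R^d$, and $A^*$ is the transpose of $A$. We write $N$ for constants that may change from line to line, and $\bC^k_b$ for the functions with bounded continuous derivatives of orders $0,\dots,k$. A set is \emph{residual} if it contains a countable intersection of dense open sets. In all the spaces below, residual sets are dense by Baire's theorem.

Throughout the paper we assume:
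\begin{itemize}
\item[(A1)] The functions $b:[0,1]\times\R^d\to\R^d$ and $a:[0,1]\times\R^d\to\R^{d\times d}$ are bounded and Lipschitz. The matrix $a$ is symmetric and uniformly positive definite.
\end{itemize}
Let $\sigma=a^{1/2}$, let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\cF_t)$, and let $X$ solve
\[
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\quad X_0\in\R^d .
\]
Its generator is $L=\frac12\sum a^{il}\partial_i\partial_l+\sum b^i\partial_i$. For $k\in\{1,\infty\}$ we denote by $\mathcal A^k$ the set of symmetric, uniformly positive definite $a\in\bC^k_b([0,1]\times\R^d)$, with the topology of $\bC^k_b$.

Put $O=[0,1)\times\R^d$. Let $\cH$ be the algebra of functions which, on compact subsets of $O$, are H\"older continuous of order $3/4$ for the distance $|t-t'|^{1/2}+|x-x'|$. The value $3/4$ is chosen only for definiteness.

\begin{Definition}\label{def:rough}
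A family of Borel functions $g_1,\dots,g_K$ on $O$ is \emph{rough} if, for all $c_0,\dots,c_K\in\cH$, we have $c_1=\dots=c_K=0$ almost everywhere on the set
\[
\{c_0+c_1g_1+\dots+c_Kg_K=0\}.
\]
The coefficient $a$ is \emph{rough} if the family $(\partial_ka^{il})_{k,\,i\le l}$ is rough. A function $f:O\to\R^J$ that is Lipschitz in $x$ is \emph{rough} if the family $(\partial_kf^j)_{k,j}$ is rough.
\end{Definition}

Roughness is a generic property, and it can be produced by one explicit perturbation.

\begin{Theorem}\label{th:0}
Rough coefficients $a$ form a residual subset of $\mathcal A^1$. Rough functions $f$ form a residual subset of $\bC([0,1],\bC^\infty_b(\R^d,\R^J))$. Moreover, let $a_*$ and $f_*$ be given by \eqref{eq:star}. If $\nabla a\in\cH$, then $a+\epsilon a_*$ is rough for every $\epsilon\ne0$. If $\nabla f\in\cH$, then $f+\epsilon f_*$ is rough for every $\epsilon\neq0$.
\end{Theorem}

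We begin with martingale representation. Assume:
\begin{itemize}
\item[(A2)] The functions $F:\R^d\to\R^J$, $G:\R^d\to(0,\infty)$ and $\beta:[0,1]\times\R^d\to\R$ are Borel, $\beta$ is bounded, and $|F(x)|+G(x)\le e^{N(1+|x|)}$.
\end{itemize}
Define $S$ by \eqref{eq:S} with
\begin{equation}\label{eq:xi}
\psi=F(X_1),\qquad \frac{d\Q}{d\PP}=\frac{\xi}{\E[\xi]},\qquad \xi=G(X_1)e^{\int_0^1\beta(t,X_t)dt}.
\end{equation}
The rank of the covariance matrix $\Cov\psi$ is the largest number of components of $\psi$ that are linearly independent modulo constants.

\begin{Theorem}\label{th:1}
Suppose that {\rm(A1)} and {\rm(A2)} hold and that $a$ is rough. Then
\begin{equation}\label{eq:rank}
\rank\frac{d\langle S\rangle_t}{dt}=\min(d,\rank\Cov\psi),\quad dt\times d\PP\text{-a.e.}
\end{equation}
In particular, all local martingales under $\Q$ are stochastic integrals with respect to $S$ if and only if $\rank\Cov\psi\ge d$.
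\end{Theorem}

A rough coefficient is never of class $\bC^2$. However, once $b$ and $\beta$ are fixed, the conclusion is also generic among smooth coefficients.

\begin{Theorem}\label{th:2}
Let $b,\beta\in\bC^\infty_b$. There is a residual set of $a\in\mathcal A^\infty$ for which the conclusions of Theorem~\ref{th:1} hold for all $J$ and all $F$ and $G$ satisfying {\rm(A2)}.
\end{Theorem}

\begin{Remark}
Suppose that agents with arbitrary smooth, strictly concave utilities consume at time $1$, and that the total endowment is a function of $X_1$. The state price density of an interior Arrow--Debreu equilibrium then has the form $G(X_1)$. If (A2) holds, $\rank\Cov\psi\ge d$, and $a$ is as in either theorem, then the net trades can be replicated. As in \cite{DH}, this gives a complete Radner equilibrium.
\end{Remark}

We turn to markets that need not be complete. There are $I$ agents, a bond with price $1$, and $J$ stocks. Agent $i$ has the utility function $U_i(w)=-e^{-w/\tau_i}$ for terminal wealth, where $\tau_i>0$. The total dividends and the endowments are
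\[
\psi=F(X_1)+\int_0^1f(t,X_t)\,dt,\qquad
\Lambda^i=\tau_i\Bigl(H^i(X_1)+\int_0^1h^i(t,X_t)\,dt\Bigr).
\]
The dividends on initial holdings are included in $\Lambda^i$, so the strategies below are net trades. We assume:
\begin{itemize}
\item[(A3)] The functions $F$, $f$, $H^i$, $h^i$ are bounded and Borel, and $f$ is Lipschitz in $x$, uniformly in $t$.
\end{itemize}

For a continuous semimartingale $S$, let $\mathcal Q(S)$ be the set of its equivalent local martingale measures that have finite relative entropy with respect to $\PP$. A predictable $S$-integrable process $\gamma$ is \emph{admissible} if $\int\gamma\,dS$ is a supermartingale under every element of $\mathcal Q(S)$. This class contains all strategies whose gains are bounded below.

\begin{Definition}
A \emph{Radner equilibrium} consists of a $J$-dimensional continuous semimartingale $S$ with $S_1=\psi$ and $\mathcal Q(S)\neq\emptyset$, and of admissible strategies $\gamma^1,\dots,\gamma^I$ with $\sum_i\gamma^i=0$, such that each $\gamma^i$ maximizes
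$\E[U_i(\Lambda^i+\int_0^1\gamma\,dS)]$ over all admissible $\gamma$.
\end{Definition}

The next theorem is our principal result.

\begin{Theorem}\label{th:3}
Let $d$, $I$ and $J$ be arbitrary. Suppose that {\rm(A1)}, {\rm(A3)} and one of the following conditions hold:
\begin{itemize}
\item[\rm(R1)] $a$ is rough and $f=0$;
\item[\rm(R2)] $\nabla a\in\cH$ and $f$ is rough.
\end{itemize}
Then there is a Radner equilibrium with prices of the form $S_t=s(t,X_t)+\int_0^tf(r,X_r)\,dr$. Almost everywhere, the volatility matrix of $S$ has rank $\min(d,\rank\Cov\psi)$ under {\rm(R1)} and rank $\min(d,J)$ under {\rm(R2)}.
\end{Theorem}

For instance, let $X$ be a Brownian motion and let $f_0\in\bC^2_b$. For every $\epsilon\ne0$, the dividend rates $f_0+\epsilon f_*$ lead to an equilibrium, whatever the agents and the terminal dividends.

\begin{Remark}\label{rem:one}
If $\min(d,J)=1$ and $f=0$, roughness can be dropped from Theorems~\ref{th:1} and~\ref{th:3}; see the proof of Theorem~\ref{th:rank}. This recovers the existence of equilibrium with one stock \cite{ESX}, here for Borel terminal data. For several stocks we do not know whether an equilibrium exists for all data. We also have no analogue of Theorem~\ref{th:2} for incomplete equilibria: the generic dividend rates of Theorem~\ref{th:0} are smooth in $x$ but only continuous in $t$. Uniqueness of equilibrium is not claimed.
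\end{Remark}

The rank theorem is proved in Section~\ref{sec:pde}. Theorems~\ref{th:1} and~\ref{th:2} are proved in Section~\ref{sec:mrp}, Theorem~\ref{th:3} in Section~\ref{sec:eq}, and Theorem~\ref{th:0} in Section~\ref{sec:gen}. We close this section with one application of Theorem~\ref{th:1} and two examples that show its limits.

\begin{Example}
Let $a$ be rough, $b^1=-a^{11}/2$ and $\Q=\PP$. Then $e^{X^1}$ is a martingale, the stock price in a stochastic volatility model with $d$ factors. Add $d-1$ calls with maturity $1$ and any distinct positive strikes. The law of $X_1$ has full support, so $\Cov\psi$ is invertible and the market is complete. Here the Jacobian of $F$ has rank one almost everywhere.
\end{Example}

\begin{Example}
Some coefficients must be excluded. Let $X$ be a planar Brownian motion, $\Q=\PP$ and $F(x)=(x_1,x_1^2)$. Then $\Cov\psi$ is invertible, but $S$ is driven by $W^1$ alone.
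\end{Example}

\begin{Example}
The Markovian form of the density in \eqref{eq:xi} is needed, even for rough $a$. Split $\R^d$ into Borel sets $A_0,\dots,A_d$ with nonempty interiors, and let $\psi^j=1_{A_j}(X_1)$, $j=1,\dots,d$. Then $\Cov\psi$ is invertible. For the density
\[
\frac{d\Q}{d\PP}=\frac1{d+1}\sum_{j=0}^d\frac{1_{A_j}(X_1)}{\PP[X_1\in A_j|\cF_{1/2}]}
\]
we nevertheless have $S^j_t=1/(d+1)$ on $[0,1/2]$.
\end{Example}

\section{The rank of a solution of a parabolic equation}\label{sec:pde}

Let $\bW^{1,2}_p$ be the Sobolev space of functions with $u,\partial_tu,\nabla u,\nabla^2u\in\bL_p$. Let $\bW$ consist of the functions on $O$ that belong to $\bW^{1,2}_p([0,T]\times B_R)$ for all $T<1$ and all finite $R$ and $p$. For large $p$, a bound in $\bW^{1,2}_p$ on a cylinder gives bounds for $u$ and $\nabla u$ in the H\"older norm that defines $\cH$; see \cite[Lemma II.3.3]{LSU}. Hence $\bW$ is an algebra, and $u,\nabla u\in\cH$ for $u\in\bW$. We use the cylinders
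\[
C_r=C_r(t_0,x_0)=[t_0,t_0+r^2)\times B_r(x_0).
\]

With $a$ as in (A1) and a locally bounded Borel drift $\mu:O\to\R^d$, put
\[
\cP=\partial_t+\frac12\sum_{i,l}a^{il}\partial_i\partial_l+\sum_i\mu^i\partial_i .
\]
We need the following known results.
\begin{itemize}
\item[(P1)] \emph{$\bL_p$ theory} \cite[Chapter 5]{Kr08}. Let $\mu$ and $\beta$ be bounded and $1<p<\infty$. On a strip $[t_0,t_1]\times\R^d$, the equation $(\cP+\beta)u=g$, with $g\in\bL_p$ and a terminal value in $\bC^\infty_c$, has a unique solution in $\bW^{1,2}_p$. If the terminal value is zero, then $\|u\|_{\bW^{1,2}_p}\le N\|g\|_{\bL_p}$ and, for large $\lambda$,
$\sqrt\lambda\,\|e^{\lambda t}\nabla u\|_{\bL_p}\le N\|e^{\lambda t}g\|_{\bL_p}$. Solutions on $C_r$ satisfy
\[
\|u\|_{\bW^{1,2}_p(C_{r/2})}\le N_r\bigl(\|g\|_{\bL_p(C_r)}+\|u\|_{\bL_p(C_r)}\bigr).
\]
The constants depend on the coefficients only through their bounds and the ellipticity and Lipschitz constants of $a$.

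\item[(P2)] \emph{Strong unique continuation} \cite[Theorem 2]{EFV}. Let $w\in\bW^{1,2}_2(C_{4\rho})$ satisfy
\[
|\partial_tw+\tfrac12\operatorname{div}(a\nabla w)|\le N(|w|+|\nabla w|).
\]
If $\int_{B_r(x_0)}w^2(t_0,x)\,dx=O(r^k)$ as $r\to0$ for every $k$, then $w(t_0,\cdot)=0$ on $B_\rho(x_0)$.

\item[(P3)] \emph{The Krylov--Safonov weak Harnack inequality} \cite[Chapter VII]{Lie}. There are $p_0,N>0$ with the following property. If $r\le1$, $K\ge0$, $0\le\phi\in\bW^{1,2}_{d+1}(C_r)$ and $(\partial_t+L)\phi\le K$, then
\[
\Bigl(\frac1{|C'_r|}\int_{C_r'}\phi^{p_0}\Bigr)^{1/p_0}\le N\Bigl(\inf_{C_{r/4}}\phi+Kr^2\Bigr),
\]
where $C'_r=(t_0+r^2/2,\,t_0+3r^2/4)\times B_{r/2}(x_0)$.
\end{itemize}

We study $\R^J$-valued solutions $s\in\bW$ of
\begin{equation}\label{eq:pde}
\cP s+f=0
\end{equation}
under the following condition.
\begin{itemize}
\item[(B1)] The drift $\mu$ is locally bounded on $O$, and its weak gradient $\nabla\mu$ is locally in $\bL_p$ for every $p<\infty$. The function $f$ is bounded, Borel, and Lipschitz in $x$, uniformly in $t$.
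\end{itemize}
The Jacobian $\nabla s=(\partial_ks^j)$ has $J$ rows and $d$ columns.

\begin{Theorem}\label{th:rank}
Suppose that {\rm(A1)} and {\rm(B1)} hold, that $s\in\bW$ solves \eqref{eq:pde}, and that $\rank\nabla s<\min(d,J)$ on a set of positive measure.
\begin{enumerate}
\item If $f=0$ and $a$ is rough, then there are $t_0\in(0,1)$ and $\theta_0\in\R^J\setminus\{0\}$ such that $\theta_0\cdot s(t_0,\cdot)$ is constant on $\R^d$.
\item If $\nabla a\in\cH$, then $f$ is not rough.
\end{enumerate}
\end{Theorem}

The proof rests on two lemmas. Fix $0\le m<\min(d,J)$. Let $V$ be the upper left block of $\nabla s$ of order $m+1$, and let $\Delta$ be the upper left minor of order $m$, with $\Delta=1$ if $m=0$. For $j,k\le m+1$, let $\theta^j$ and $e^k$ be the cofactors in $V$ of the entries $(j,m+1)$ and $(m+1,k)$. Completing them by zeros, we get functions $\theta$ and $e$ with values in $\R^J$ and $\R^d$, and
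\[
\theta^{m+1}=e^{m+1}=\Delta .
\]
Each entry of $\theta^*\nabla s$ and of $(\nabla s)e$ is either zero or a minor of $\nabla s$ of order $m+1$. Therefore
\begin{equation}\label{eq:null}
\theta^*\nabla s=0\quad\text{and}\quad(\nabla s)e=0\qquad\text{on }E_m=\{\rank\nabla s\le m\}.
\end{equation}
Define a symmetric matrix $M$ and a scalar $R$ by
\[
M=\sum_j\theta^j\nabla^2s^j,\qquad
R=\sum_{i,l,j,k}a^{il}e^k\,\partial_i\theta^j\,\partial_l\partial_ks^j .
\]

\begin{Lemma}\label{lem:id}
Let {\rm(A1)} and {\rm(B1)} hold and let $s\in\bW$ solve \eqref{eq:pde}. Then $\theta$, $e$, $M$ and $R$ belong to $\cH$, and
\begin{equation}\label{eq:id}
\frac12\sum_{i,l,k}e^kM^{il}\,\partial_ka^{il}+\sum_{j,k}e^k\theta^j\,\partial_kf^j=R\quad\text{a.e. on }E_m .
\end{equation}
\end{Lemma}

\begin{proof}
Let $s_\epsilon$ be a difference quotient of $s$ in the variable $x_k$. Subtract \eqref{eq:pde} from its translate. By (A1) and (B1), both $s_\epsilon$ and $\cP s_\epsilon$ are locally bounded in $\bL_p$, uniformly in $\epsilon$. By (P1) we obtain $\partial_ks\in\bW$ and
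\begin{equation}\label{eq:diff}
\cP\partial_ks=-\frac12\sum_{i,l}\partial_ka^{il}\,\partial_i\partial_ls-\sum_i\partial_k\mu^i\,\partial_is-\partial_kf .
\end{equation}
Since $\theta$ and $e$ are polynomials in $\nabla s$, they belong to $\bW$. Thus $\theta$, $e$, $\nabla\theta$ and $\nabla^2s$ lie in $\cH$, and so do $M$ and $R$.

The function $\eta_k=\theta\cdot\partial_ks$ belongs to $\bW$ and vanishes on $E_m$. Weak derivatives of a function vanish almost everywhere on its zero set. Applying this to $\eta_k$ and then to $\nabla\eta_k$, we get $\cP\eta_k=0$ a.e. on $E_m$. By the product rule, a.e. on $E_m$,
\[
0=\sum_ke^k\cP\eta_k=\sum_ke^k\,\theta\cdot\cP\partial_ks+(\cP\theta)\cdot(\nabla s)e+R .
\]
The middle term is zero by the second equality in \eqref{eq:null}. Substitute \eqref{eq:diff} into the first term. The part containing $\nabla\mu$ is zero by the first equality in \eqref{eq:null}. What remains is \eqref{eq:id}.
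\end{proof}

This proof is local, so \eqref{eq:id} also holds for solutions on an open subset of $O$. The next lemma does not use roughness. It follows the known principle that a density point of a zero set is a zero of infinite order; see \cite{dFG}. Here the principle is applied to a Hessian.

\begin{Lemma}\label{lem:flat}
In the setting of Lemma~\ref{lem:id}, let $f=0$ and suppose that $E_m\cap\{\Delta\ne0,\ M=0\}$ has positive measure. Then $\theta_0\cdot s(t_0,\cdot)$ is constant for some $t_0\in(0,1)$ and $\theta_0\neq0$.
\end{Lemma}

\begin{proof}
Take a compact subset $E$ of this set with positive measure. By Lebesgue's density theorem for the parabolic distance, there is a point $(t_0,x_0)\in E$ with $t_0>0$ and $|C_r\setminus E|=o(|C_r|)$ as $r\to0$. On $E$ put $\hat\theta=\theta/\Delta$, and define
\[
\theta_0=\hat\theta(t_0,x_0),\qquad w=\theta_0\cdot\bigl(s-s(t_0,x_0)\bigr).
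\]
Then $\cP w=0$, and $w$ and $\nabla w$ vanish at $(t_0,x_0)$. Since $\theta_0^{m+1}=\hat\theta^{m+1}=1$, on $E$ we have
\[
\nabla w=\sum_{j\le m}(\theta_0^j-\hat\theta^j)\nabla s^j,\qquad
\nabla^2w=\sum_{j\le m}(\theta_0^j-\hat\theta^j)\nabla^2s^j .
\]
The vectors $\nabla s^1,\dots,\nabla s^m$ are continuous and linearly independent on the compact set $E$, and $\nabla^2s$ is bounded there. Hence
\begin{equation}\label{eq:flat}
|\nabla^2w|\le N|\nabla w|\quad\text{on }E .
\end{equation}

Put $\omega(r)=\sup_{C_r}|w|$. We claim that for every $\epsilon>0$
\begin{equation}\label{eq:decay}
\omega(r/2)\le\epsilon\,\omega(r)\quad\text{for all small }r .
\end{equation}
Suppose that this fails along a sequence $r_n\to0$. On $C_1(0,0)$ define
\[
w_n(t,x)=w(t_0+r_n^2t,\,x_0+r_nx)/\omega(r_n).
\]
These functions are bounded by $1$ and solve rescaled equations whose drifts are $O(r_n)$. By (P1) they are bounded in $\bW^{1,2}_p(C_{1/2})$ for every $p$. Along a subsequence, $w_n\to w_\infty$ and $\nabla w_n\to\nabla w_\infty$ uniformly on $C_{1/2}$, and $\sup|w_\infty|\ge\epsilon$.

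By \eqref{eq:flat}, we have $|\nabla^2w_n|\le Nr_n|\nabla w_n|$ outside a set whose measure tends to zero. Together with the bound in $\bL_p$, this gives $\nabla^2w_n\to0$ in $\bL_1(C_{1/2})$. The equation then gives $\partial_tw_n\to0$ in $\bL_1(C_{1/2})$. So $w_\infty$ is affine in $x$ and independent of $t$. It vanishes at the origin together with its gradient, hence $w_\infty=0$. This contradiction proves \eqref{eq:decay}.

Iterating \eqref{eq:decay}, we find that $\omega(r)=O(r^k)$ for every $k$. By (P2), $w(t_0,\cdot)=0$ on $B_\rho(x_0)$, where $\rho=\sqrt{1-t_0}/5$. We can now apply (P2), with the same $\rho$, at each point of this ball, and so on. Thus $w(t_0,\cdot)=0$ on $\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
For some $m<\min(d,J)$ the set $\{\rank\nabla s=m\}$ has positive measure. After relabeling the coordinates and the components of $s$, so does $E_m\cap\{\Delta\neq0\}$.

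In case 1, \eqref{eq:id} is a relation among the functions $\partial_ka^{il}$, $i\le l$, with coefficients in $\cH$. The coefficient of $\partial_{m+1}a^{il}$ is $\Delta M^{il}$ if $i<l$, and $\Delta M^{ii}/2$ if $i=l$. As $a$ is rough,
\begin{equation}\label{eq:M0}
\Delta M=0\quad\text{a.e. on }E_m ,
\end{equation}
and Lemma~\ref{lem:flat} applies. If $m=0$, then \eqref{eq:M0} holds for every $a$, because $\nabla^2s=0$ a.e. on $\{\nabla s=0\}$. This justifies Remark~\ref{rem:one}.

In case 2, the first sum in \eqref{eq:id} belongs to $\cH$. So \eqref{eq:id} is a relation among the functions $\partial_kf^j$ with coefficients in $\cH$. The coefficient of $\partial_{m+1}f^{m+1}$ is $\Delta^2$, which is nonzero on a subset of $E_m$ of positive measure. Hence $f$ is not rough.
\end{proof}

To carry the conclusion of case 1 to the terminal time we use the backward uniqueness theorem of Lions and Malgrange \cite{LM}. We include the logarithmic convexity proof, as in \cite{BT}, of the version that we need.

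\begin{Lemma}\label{lem:bu}
Let $w\in\bW$ solve $(\cP+\beta)w=0$. Suppose that $\mu$, $\beta$ and $e^{-N|x|}w$ are bounded on $[0,T]\times\R^d$ for each $T<1$. If $w(t_0,\cdot)=0$, then $w=0$ on $[t_0,1)\times\R^d$.
\end{Lemma}

\begin{proof}
Fix $T\in(t_0,1)$. By the interior estimate in (P1), the function $v=e^{-N'\sqrt{1+|x|^2}}w$ lies in $\bW^{1,2}_2([t_0,T]\times\R^d)$ if $N'$ is large. It satisfies
\[
\partial_tv=Av+g,\qquad A=-\tfrac12\operatorname{div}(a\nabla\,\cdot\,),\qquad|g|\le N(|v|+|\nabla v|).
\]
We use the scalar product and norm of $\bL_2(\R^d)$. The functions $\|v\|^2$ and $D=(Av,v)$ are absolutely continuous in $t$, and $D'\ge2(Av,\partial_tv)-ND$ because $a$ is Lipschitz. Where $\|v\|>0$, put $\kappa=D/\|v\|^2$. Since $Av-\kappa v$ is orthogonal to $v$,
\[
\|v\|^2\kappa'\ge2\|Av-\kappa v\|^2+2(Av-\kappa v,g)-ND\ge-\tfrac12\|g\|^2-ND .
\]
Hence $\kappa'\ge-N(1+\kappa)$.

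Suppose that $\|v(T)\|>0$, and let $t_*\geq t_0$ be the last zero of $\|v\|$ before $T$. The inequality for $\kappa'$ shows that $\kappa$ is bounded on $(t_*,T]$. On this interval, therefore, $(\|v\|^2)'=2D+2(g,v)\le N\|v\|^2$. Gronwall's inequality gives $v(T)=0$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{th:1} and~\ref{th:2}}\label{sec:mrp}

We write $\E_{t,x}$ for the expectation when $X$ starts from $x$ at time $t$. Under (A1), the law of $X$ at each later time has a Lebesgue density \cite[Theorem 9.1.9]{SV}. Also, for every $N$ there is $N'$ such that $\E_{t,x}[e^{N|X_1|}]\le e^{N'(1+|x|)}$. It\^o's formula holds on $[0,1)$ for functions in $\bW$, by Krylov's theorem \cite[Section 2.10]{Kr80}.

\begin{proof}[Proof of Theorem~\ref{th:1}]
Choose a maximal family of components of $\psi$ that are linearly independent modulo constants. The other components are affine functions of these, and the same relations hold for $S$. The case of an empty family is trivial. So we may assume that $\Cov\psi$ is invertible. Define
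\[
u(t,x)=\E_{t,x}\bigl[e^{\int_t^1\beta(r,X_r)dr}G(X_1)\bigr],\qquad
v(t,x)=\E_{t,x}\bigl[e^{\int_t^1\beta(r,X_r)dr}(FG)(X_1)\bigr].
\]
These functions grow at most exponentially in $x$. They belong to $\bW$ and solve
\begin{equation}\label{eq:uv}
(\partial_t+L+\beta)u=0,\qquad(\partial_t+L+\beta)v=0 .
\end{equation}
Indeed, for terminal values in $\bC^\infty_c$ this follows from (P1) and It\^o's formula. In general, approximate the terminal values almost everywhere by such functions, keeping a common exponential bound. The expectations converge at each point of $O$, and the interior estimate in (P1) allows us to pass to the limit in the equation.

Since $u$ is positive and continuous, $s=v/u$ belongs to $\bW$. By \eqref{eq:uv},
\begin{equation}\label{eq:drift}
\cP s=0\quad\text{with}\quad\mu=b+a\nabla u/u ,
\end{equation}
and this drift satisfies (B1). Bayes' formula gives $S_t=s(t,X_t)$ for $t<1$.

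Suppose that $\rank\nabla s<\min(d,J)$ on a set of positive measure. By Theorem~\ref{th:rank}, there are $t_0$, $\theta_0\neq0$ and a constant $c$ such that $w=\theta_0\cdot v-cu$ vanishes at time $t_0$. Lemma~\ref{lem:bu}, applied with the drift $b$, shows that $w=0$ on $[t_0,1)\times\R^d$. Thus $\theta_0\cdot S_t=c$ for $t\in[t_0,1)$. Letting $t\uparrow1$ we get $\theta_0\cdot\psi=c$, which contradicts the invertibility of $\Cov\psi$.

Hence $\nabla s$ has rank $\min(d,J)$ almost everywhere. By It\^o's formula and Girsanov's theorem, $dS_t=(\nabla s\,\sigma)(t,X_t)\,dW^{\Q}_t$, where $W^{\Q}$ is the $\Q$-Brownian motion associated with $W$. As $X_t$ has a density, \eqref{eq:rank} follows. Finally, $W^{\Q}$ has the representation property under $\Q$, so $S$ has it exactly when its volatility matrix has rank $d$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
In the preceding proof roughness was used only to obtain \eqref{eq:M0}. It is therefore enough to find a residual set of $a$ for which \eqref{eq:M0} always holds.

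Fix $m<d$, an ordering of the coordinates, an integer $n\ge1$, and an open ball $D$ with rational center and radius whose closure lies in $(0,1)\times\R^d$. Let $D'$ be the closed concentric ball of half the radius. Let $\cN$ be the set of $a\in\mathcal A^\infty$ for which \eqref{eq:uv} has smooth solutions $u$ and $v=(v^1,\dots,v^{m+1})$ on $D$ with the following properties: $1/n\le u\le n$, $|v|\le n$, and, for $s=v/u$, the set
\[
E=D'\cap\{\rank\nabla s\le m,\ |\Delta M|\ge1/n\}
\]
has measure at least $1/n$. There are countably many sets $\cN$. If \eqref{eq:M0} fails for some $F$ and $G$, then $a$ belongs to one of them. We show that each $\cN$ is closed and has empty interior.

We use the interior Schauder estimates \cite[Chapter 3]{Fr}. If $a$ stays bounded in $\bC^k_b$, $k\ge1$, with a common ellipticity constant, then the $x$-derivatives of $u$ and $v$ of order at most $k+1$ are bounded and equicontinuous on compact subsets of $D$. The same is then true of $s$.

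Let $a_j\in\cN$ converge to $a$, and let $E^{(j)}$ be the corresponding sets. Along a subsequence the solutions converge locally uniformly, with their derivatives $\partial_t$, $\nabla$ and $\nabla^2$, to solutions for $a$, which are smooth. The set $E$ of the limit contains $\limsup_jE^{(j)}$, whose measure is at least $1/n$. So $\cN$ is closed.

Suppose now that $a$ is an interior point of $\cN$. Choose distinct positive integers $p_{il}$, $i\le l$, and let $T(y)$ be the symmetric matrix with entries $T^{il}(y)=\sin(p_{il}y)$ for $i\le l$. There are $k\ge1$ and $\epsilon>0$ such that
\[
a_\lambda=a+\epsilon\lambda^{-k}T(\lambda x_{m+1})\in\cN\quad\text{for all }\lambda\ge1 ,
\]
and such that these coefficients have a common ellipticity constant. They are bounded in $\bC^k_b$. Let $s_\lambda$ and $E^{(\lambda)}$ be the corresponding function and set. By \eqref{eq:drift} and \eqref{eq:id},
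\begin{equation}\label{eq:osc}
\epsilon\lambda^{1-k}\operatorname{tr}\bigl(c_\lambda T'(\lambda x_{m+1})\bigr)=c^0_\lambda\quad\text{a.e. on }E^{(\lambda)},
\end{equation}
where
\[
c_\lambda=\Delta M,\qquad c^0_\lambda=2R-\sum_{i,l,j}e^jM^{il}\partial_ja^{il},
\]
and $\Delta$, $e$, $M$, $R$ are computed from $s_\lambda$ and $a_\lambda$. The functions $c_\lambda$ and $c^0_\lambda$ are polynomials in $a_\lambda$, $\nabla a$, $\nabla s_\lambda$ and $\nabla^2s_\lambda$. Hence their $x$-derivatives of order at most $k-1$ are bounded and equicontinuous on $D'$. Along a sequence $\lambda\to\infty$ we have $c_\lambda\to c$ and $\partial_{m+1}^{k-1}c^0_\lambda\to c^0$, uniformly on $D'$. Put
\[
\Phi(t,x,y)=\epsilon\operatorname{tr}\bigl(c(t,x)T^{(k)}(y)\bigr)-c^0(t,x).
\]

Both sides of \eqref{eq:osc} are smooth, so their derivatives of all orders agree a.e. on $E^{(\lambda)}$. Apply $\partial_{m+1}^{k-1}$. The terms in which $c_\lambda$ is differentiated are $O(1/\lambda)$. Thus the essential supremum of $|\Phi(t,x,\lambda x_{m+1})|$ over $E^{(\lambda)}$ tends to zero. For large $\lambda$, the set $E^{(\lambda)}$ lies in $D''=D'\cap\{|c|\ge1/(2n)\}$. By periodic averaging, for every $\kappa>0$,
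\[
\frac1n\le\lim_\lambda\int_{D''}e^{-\kappa|\Phi(t,x,\lambda x_{m+1})|}\,dt\,dx
=\int_{D''}\frac1{2\pi}\int_0^{2\pi}e^{-\kappa|\Phi(t,x,y)|}\,dy\,dt\,dx .
\]
On $D''$ the matrix $c$ is symmetric and nonzero, so $\Phi(t,x,\cdot)$ is a nonconstant trigonometric polynomial. Hence the right-hand side tends to zero as $\kappa\to\infty$. This contradiction shows that $\cN$ has empty interior.
\end{proof}

\section{Proof of Theorem~\ref{th:3}}\label{sec:eq}

Under (R1) we may again assume that $\Cov\psi$ is invertible. A redundant stock is priced by the affine relation satisfied by its dividend and is not traded. If all dividends are constant, then constant prices and zero trades form an equilibrium.

Put $\alpha_i=\tau_i/\sum_k\tau_k$. A bar denotes the average with these weights, as in $\bar y=\sum_i\alpha_iy^i$. For $z=(z^1,\dots,z^I)\in(\R^d)^I$ and a symmetric $d\times d$ matrix $\Pi$ with $0\le\Pi\le1$, define
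\[
q^i(z,\Pi)=\tfrac12(\bar z-z^i)\cdot\Pi(\bar z-z^i)-\tfrac12|z^i|^2 .
\]
Since $\sum_i\alpha_i|\bar z-z^i|^2=\sum_i\alpha_i|z^i|^2-|\bar z|^2$, we have
\begin{equation}\label{eq:q}
q^i(z,\Pi)\ge-\tfrac12|z^i|^2,\qquad\bar q(z,\Pi)\le-\tfrac12|\bar z|^2 .
\end{equation}
For a $J\times d$ matrix $\zeta$, let $\Pi(\zeta)$ be the orthogonal projection of $\R^d$ onto the range of $\zeta^*$. We shall solve the system
\begin{align}
(\partial_t+L)y^i+q^i(z,\Pi(\zeta))+h^i&=0,\quad i=1,\dots,I,\label{eq:y}\\
(\partial_t+L)s-\zeta\bar z+f&=0,\label{eq:s}
\end{align}
where $z^i=\sigma\nabla y^i$ and $\zeta=(\nabla s)\sigma$. The function $\tau_iy^i$ will be the certainty equivalent of agent $i$. This is the system of \cite{ESX}, written for several stocks.

We first prove an estimate that does not depend on $\Pi$. Estimates for systems with a similar structure appear in \cite{BF,XZ,ESX}, and Jackson \cite{Ja} uses the Krylov--Safonov theory for this purpose. The device of shrinking a convex set that contains the range of the solution goes back to Caffarelli \cite{Ca}.

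\begin{Lemma}\label{lem:est}
Let $y\in\bW$ take values in $\R^I$ and satisfy
\begin{equation}\label{eq:ineq}
|y|\le K,\qquad(\partial_t+L)y^i\le\tfrac12|\sigma\nabla y^i|^2+K,\qquad(\partial_t+L)\bar y\ge-K .
\end{equation}
For $T<1$ and $2\le p<\infty$, the norm of $y$ in $\bW^{1,2}_p([0,T]\times B_1(x))$ is bounded by a constant that depends only on $K$, $T$, $p$, $(\alpha_i)$, $a$ and $b$.
\end{Lemma}

\begin{proof}
Fix $(t_0,x_0)\in[0,T]\times\R^d$ and let $r\le\sqrt{1-T}/2$. Put
\[
m_i(r)=\inf_{C_r}y^i,\qquad m_0(r)=\sup_{C_r}\bar y,\qquad\rho(r)=m_0(r)-\sum_{i=1}^I\alpha_im_i(r).
\]
The functions $\phi_0=m_0(r)-\bar y$ and $\phi_i=\alpha_i(y^i-m_i(r))$, $i\geq 1$, are nonnegative on $C_r$, and their sum is $\rho(r)$. In particular, the oscillation of $y^i$ on $C_r$ is at most $\rho(r)/\alpha_i$. Moreover,
\[
\rho(r)-\rho(r/4)=\sum_{i=0}^I\inf_{C_{r/4}}\phi_i .
\]
By \eqref{eq:ineq}, the inequality (P3) applies to $\phi_0$. For $i\ge1$ it applies to $1-e^{-\phi_i/\alpha_i}$, which is comparable to $\phi_i$ because $y$ is bounded. One of the functions $\phi_0,\dots,\phi_I$ is at least $\rho(r)/(I+1)$ on a subset of $C'_r$ of relative measure at least $1/(I+1)$. Hence, for some $\kappa\in(0,1)$,
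\[
\rho(r/4)\le(1-\kappa)\rho(r)+Nr^2 .
\]
By iteration, $v=y-y(t_0,x_0)$ satisfies $|v|\le\omega(r)$ on $C_r$, where $\omega(r)\to0$ as $r\to0$ and $\omega$ depends only on the quantities listed in the lemma.

Take a smooth function $\eta$ on $[t_0,t_0+r^2]\times\R^d$ with $0\le\eta\le1$ that equals $1$ on $C_{r/2}$ and $0$ outside $C_{3r/4}$. The norms
\[
A=\|\eta^2|\nabla v|^2\|_{\bL_p},\qquad B=\|\eta^2\nabla^2v\|_{\bL_p}
\]
are finite. Integration by parts and H\"older's inequality give
\[
A^p=-\sum_i\int v^i\operatorname{div}\bigl(\eta^{2p}|\nabla v|^{2p-2}\nabla v^i\bigr)
\le N\omega(r)A^{p-1}B+N_rA^{p-1/2}.
\]
The last two inequalities in \eqref{eq:ineq} imply $|(\partial_t+L)v|\le N(1+|\nabla v|^2)$. Applying the estimate on a strip in (P1) to $\eta^2v$, we get
\[
B\le NA+N_r(1+\sqrt A).
\]
In the last two displays $N$ does not depend on $r$. Choose $r$ with $N^2\omega(r)\le1/2$. Then $A\le A/2+N_r(1+\sqrt A)$. This bounds $A$, then $B$, and then the norm of $y$ in $\bW^{1,2}_p(C_{r/2})$. A covering argument completes the proof.
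\end{proof}

\begin{Lemma}\label{lem:sys}
There are bounded functions $y,s\in\bW$ that solve \eqref{eq:y}--\eqref{eq:s}, such that $\rank\nabla s=\min(d,J)$ almost everywhere and
\begin{equation}\label{eq:term}
y^i(t,X_t)\to H^i(X_1),\qquad s(t,X_t)\to F(X_1)\qquad\text{a.s. as }t\uparrow1 .
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: approximation.} For $n\ge1$ put
\[
\Pi_n(\zeta)=\zeta^*\zeta\Bigl(\zeta^*\zeta+\frac1n\Bigr)^{-1},\qquad
\chi_n=\min\Bigl(1,\frac n{|z|+|\zeta|}\Bigr).
\]
Then $0\le\Pi_n\le1$. On the open set of matrices of rank $\min(d,J)$, the map $\Pi$ is continuous and $\Pi_n\to\Pi$ locally uniformly. Choose uniformly bounded $F_n,H_n\in\bC^\infty_c$ that converge to $F,H$ almost everywhere. Put $f_n=f1_{\{|x|\le n\}}$ and $h_n=h1_{\{|x|\le n\}}$, and consider
\begin{equation}\label{eq:app}
\begin{aligned}
(\partial_t+L)y^i+q^i(\chi_nz,\Pi_n(\zeta))+h_n^i&=0,&\quad y(1,\cdot)&=H_n,\\
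(\partial_t+L)s-\chi_n\zeta\bar z+f_n&=0,& s(1,\cdot)&=F_n .
\end{aligned}
\end{equation}
The nonlinear terms are globally Lipschitz in $(z,\zeta)$ and vanish at the origin. By (P1), the Picard iteration is a contraction for $\|e^{\lambda t}\nabla(y,s)\|_{\bL_p}$ if $\lambda$ is large. The iterates, started from zero, do not depend on $p$. So \eqref{eq:app} has a solution $(y_n,s_n)$ that lies in $\bW^{1,2}_p([0,1]\times\R^d)$ for all $p\in(1,\infty)$. This solution and its gradient are bounded and continuous.

\emph{Step 2: uniform bounds.} In this step we drop the index $n$. The constants do not depend on it. Start $X$ from $(t,x)$ and put $Y^i_r=y^i(r,X_r)+\int_t^rh^i(r',X_{r'})\,dr'$, so that $dY^i=-q^i\,dr+z^i\cdot dW$. By \eqref{eq:q}, both $e^{-Y^i}$ and $\bar Y-\frac12\int|\chi\bar z|^2dr$ are submartingales. With $N\ge\sup|h|$, define
\begin{align*}
\ell^i(t,x)&=-\log\E_{t,x}[e^{-H^i(X_1)}]-N(1-t),\\
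\Gamma(t,x)&=\E_{t,x}[\bar H(X_1)]+N(1-t)-\bar\ell(t,x).
\end{align*}
The two submartingale properties give
\begin{equation}\label{eq:b1}
y^i\ge\ell^i,\qquad\sum_i\alpha_i(y^i-\ell^i)+\frac12\E_{t,x}\int_t^1|\chi\bar z|^2dr\le\Gamma .
\end{equation}
In particular, $|y|\le N$.

Next, $s(t,x)$ is the expectation of $F(X_1)+\int_t^1f\,dr$ under the measure $\widetilde\PP$ whose density is the stochastic exponential of $-\int\chi\bar z\cdot dW$. So $|s|\le N$. By \eqref{eq:b1}, the relative entropy of $\PP_{t,x}$ with respect to $\widetilde\PP$ is at most $\Gamma(t,x)$. Pinsker's inequality yields
\begin{equation}\label{eq:b2}
|s(t,x)-\E_{t,x}[F(X_1)]|\le N\bigl(1-t+\sqrt{\Gamma(t,x)}\bigr).
\end{equation}

\emph{Step 3: compactness.} By \eqref{eq:q} and Step 2, the functions $y_n$ satisfy \eqref{eq:ineq} with a common $K$. By Lemma~\ref{lem:est} they are locally bounded in $\bW^{1,2}_p$, and $\nabla y_n$ is bounded on $[0,T]\times\R^d$ for each $T<1$, uniformly in $n$. The equation for $s_n$ is linear, with drift $b-\chi_na\nabla\bar y_n$. By (P1) the functions $s_n$ obey the same bounds. Along a subsequence, $(y_n,s_n)$ converges to some $(y,s)\in\bW$. The convergence is weak in $\bW^{1,2}_p$ on compact cylinders in $O$, and locally uniform for the functions and their gradients. On each compact subset of $O$ we have $\chi_n=1$ for large $n$. Therefore \eqref{eq:s} holds.

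The bounds $0\le\alpha_i(y^i-\ell^i)\le\Gamma$ and \eqref{eq:b2} pass to the limit at each point of $O$, with $\ell^i$ and $\Gamma$ now computed from $H$. By martingale convergence, $\ell^i(t,X_t)\to H^i(X_1)$ and $\Gamma(t,X_t)\to0$ as $t\uparrow1$. This proves \eqref{eq:term}.

\emph{Step 4: the rank.} Equation \eqref{eq:s} is \eqref{eq:pde} with $\mu=b-a\nabla\bar y$. This drift satisfies (B1), because $y\in\bW$, and it is bounded on $[0,T]\times\R^d$ for $T<1$. Suppose that $\rank\nabla s<\min(d,J)$ on a set of positive measure. Under (R2) this contradicts Theorem~\ref{th:rank}. Under (R1), Theorem~\ref{th:rank} and Lemma~\ref{lem:bu} show that $\theta_0\cdot s$ is constant on $[t_0,1)\times\R^d$ for some $t_0$ and $\theta_0\ne0$. By \eqref{eq:term}, $\theta_0\cdot\psi$ is constant, which contradicts the invertibility of $\Cov\psi$.

Hence $\zeta$ has rank $\min(d,J)$ almost everywhere, and so $\Pi_n((\nabla s_n)\sigma)\to\Pi(\zeta)$ almost everywhere. We can now pass to the limit in the first equation of \eqref{eq:app}, which gives \eqref{eq:y}.
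\end{proof}

It remains to construct the equilibrium. Take $y$ and $s$ from Lemma~\ref{lem:sys}, evaluate $z$, $\zeta$ and $\Pi=\Pi(\zeta)$ at $(t,X_t)$, and put
\[
Y^i_t=y^i(t,X_t)+\int_0^th^i(r,X_r)\,dr,\qquad S_t=s(t,X_t)+\int_0^tf(r,X_r)\,dr .
\]
These processes are bounded. By \eqref{eq:term} they extend continuously to $[0,1]$, with $Y^i_1=\Lambda^i/\tau_i$ and $S_1=\psi$. On $[0,1)$,
\[
dY^i=-q^i(z,\Pi)\,dt+z^i\cdot dW,\qquad dS=\zeta(dW+\bar z\,dt).
\]
By \eqref{eq:q}, the drift of $e^{-2Y^i}$ is at least $e^{-2Y^i}|z^i|^2$. As $Y^i$ is bounded, it follows that $\int z^i\cdot dW$ is a BMO martingale on $[0,1]$.

We use two properties of a continuous BMO martingale \cite[Theorems 2.2, 2.3 and 3.1]{Kaz}. Its total quadratic variation has a finite exponential moment. Its stochastic exponential is a martingale that is bounded in $\bL_p(\PP)$ for some $p>1$.

Let $(\zeta^*)^+$ be the pseudo-inverse of $\zeta^*$, and define
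\[
\gamma^i=\tau_i(\zeta^*)^+(\bar z-z^i),\qquad\nu^i=z^i+\Pi(\bar z-z^i).
\]
Then $\sum_i\gamma^i=0$ and $\zeta^*\gamma^i=\tau_i\Pi(\bar z-z^i)$. The martingale $-\int\nu^i\cdot dW$ is in BMO. Its stochastic exponential therefore defines a probability measure $\Q^i\sim\PP$ of finite relative entropy. Since $\zeta\Pi=\zeta$, we have $\zeta\nu^i=\zeta\bar z$, and so $dS=\zeta(dW+\nu^idt)$. Thus $S$ is a bounded $\Q^i$-martingale on $[0,1]$, and $\Q^i\in\mathcal Q(S)$.

The random variable $\int_0^1|\zeta^*\gamma^i|^2dt$ has a finite exponential moment under $\PP$. By the inequality $uv\le u\log u+e^v$, it is integrable under every $\Q\in\mathcal Q(S)$. Hence $\gamma^i$ is $S$-integrable, and $\int\gamma^idS$ is a martingale under every such $\Q$. In particular, $\gamma^i$ is admissible.

Finally, let $\Xi^i=Y^i+\tau_i^{-1}\int\gamma^idS$. As $\Pi$ is an orthogonal projection,
\[
d\Xi^i=\bigl(\bar z\cdot\Pi(\bar z-z^i)-q^i(z,\Pi)\bigr)dt+\nu^i\cdot dW=\tfrac12|\nu^i|^2dt+\nu^i\cdot dW .
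\]
So $d\Q^i/d\PP=e^{\Xi^i_0-\Xi^i_1}$. Equivalently,
\[
U_i'\Bigl(\Lambda^i+\int_0^1\gamma^idS\Bigr)=c_i\frac{d\Q^i}{d\PP}
\]
for a constant $c_i>0$. For any admissible $\gamma$, the concavity of $U_i$ now gives
\[
\E\Bigl[U_i\Bigl(\Lambda^i+\int_0^1\gamma\,dS\Bigr)\Bigr]-\E\Bigl[U_i\Bigl(\Lambda^i+\int_0^1\gamma^idS\Bigr)\Bigr]
\le c_i\,\E^{\Q^i}\Bigl[\int_0^1(\gamma-\gamma^i)\,dS\Bigr]\le0 .
\]
Thus $(S,\gamma^1,\dots,\gamma^I)$ is a Radner equilibrium. The statement about the rank follows from Lemma~\ref{lem:sys}, because $X_t$ has a density. \qed

\section{Proof of Theorem~\ref{th:0}}\label{sec:gen}

For an integer $K\geq1$ and $l=1,\dots,K$, define the lacunary series
\[
w_l(r)=\sum_{\substack{n\ge1\\ n\equiv l\ (\mathrm{mod}\,K)}}\frac{\cos(n!\,r)}{(n!)^{1/3}},\qquad
\widetilde w_l(r)=\sum_{\substack{n\ge1\\ n\equiv l\ (\mathrm{mod}\,K)}}\frac{\sin(n!\,r)}{(n!)^{4/3}} .
\]
They are bounded and continuous, and $\widetilde w_l'=w_l$.

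\begin{Lemma}\label{lem:lac}
Let each of $r_1,\dots,r_K$ be one of the coordinates $t,x_1,\dots,x_d$, with repetitions allowed. Then the family $w_1(r_1),\dots,w_K(r_K)$ is rough.
\end{Lemma}

\begin{proof}
Let $\Phi=c_0+\sum_lc_lw_l(r_l)$ with $c_0,\dots,c_K\in\cH$. Suppose that $E=\{\Phi=0,\ c_j\ne0\}$ has positive measure for some $j\ge1$. By Fubini's theorem, some line in the direction of $r_j$ meets $E$ in a set of positive length. Restrict all functions to this line, and let $r$ be a point of $E$ that is a density point on the line. The functions $c_l$ are H\"older continuous of order $3/8$ near $r$, and $w_l(r_l)$ is constant unless $r_l$ is the coordinate $r_j$.

Let $n\equiv j\pmod K$ tend to infinity and put $\lambda=n!$. Uniformly in $y\in[0,2\pi]$,
\[
\lambda^{1/3}\bigl(\Phi(r+y/\lambda)-\Phi(r)\bigr)=c_j(r)\bigl(\cos(\lambda r+y)-\cos(\lambda r)\bigr)+o(1).
\]
Indeed, the increments of the $c_l$, the lower frequencies and the higher frequencies contribute at most
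\[
N\Bigl(\lambda^{1/3-3/8}+\sum_{m<n}(m!/n!)^{2/3}+\sum_{m>n}(n!/m!)^{1/3}\Bigr),
\]
which tends to zero. The left-hand side vanishes for all $y$ outside a set of length $o(1)$. Take a subsequence along which $\lambda r$ converges to some $\varphi$ modulo $2\pi$. We obtain $\cos(\varphi+y)=\cos\varphi$ for almost all $y$, which is false.
\end{proof}

Number the triples $(i,l,k)$ with $i\le l$ by $1,\dots,K$. Do the same, with another $K$, for the pairs $(j,k)$. Define
\begin{equation}\label{eq:star}
a_*^{il}(x)=a_*^{li}(x)=\sum_{k=1}^d\widetilde w_{(i,l,k)}(x_k),\qquad
f_*^j(t,x)=\sum_{k=1}^dw_{(j,k)}(t)\arctan x_k .
\end{equation}
Then $a_*\in\bC^1_b$, $f_*\in\bC([0,1],\bC^\infty_b)$, and
\[
\partial_ka^{il}_*=w_{(i,l,k)}(x_k),\qquad\partial_kf_*^j=\frac{w_{(j,k)}(t)}{1+x_k^2}.
\]
A family stays rough if its members are multiplied by nonvanishing elements of $\cH$, or if elements of $\cH$ are added to them. So Lemma~\ref{lem:lac} proves the assertions about $a+\epsilon a_*$ and $f+\epsilon f_*$.

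Infinitely differentiable coefficients are dense in $\mathcal A^1$, by a partition of unity and mollification. Functions that are piecewise linear in $t$ are dense in $\bC([0,1],\bC_b^\infty)$. In both cases the gradients lie in $\cH$. Hence rough elements are dense in both spaces.

It remains to show that the rough elements form a countable intersection of open sets. For $n\geq 2$ put $D_n=[0,1-1/n]\times\overline B_n(0)$. Let $\cN_n$ be the set of continuous families $g=(g_1,\dots,g_K)$ for which there are functions $c_0$ and $c=(c_1,\dots,c_K)$ on $D_n$, with H\"older norms at most $n$, such that
\[
D_n\cap\{c_0+c\cdot g=0,\ |c|\ge1/n\}
\]
has measure at least $1/n$. The H\"older norm is the one that defines $\cH$ and includes the supremum norm. H\"older functions extend from $D_n$ to $O$, so a continuous family fails to be rough exactly when it belongs to some $\cN_n$.

Each $\cN_n$ is closed under locally uniform convergence. Indeed, along a convergent sequence in $\cN_n$ we may assume, by the Arzel\`a--Ascoli theorem, that the coefficients converge uniformly. The set displayed above for the limit then contains the upper limit of the corresponding sets, whose measure is at least $1/n$. Convergence in either of our two spaces implies uniform convergence of the gradients. This completes the proof. \qed

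\end{document}
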